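\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\bS}{\mathbb{S}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\SJ}{\mathbb{S}^{\mathcal{J}}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\rep}{\mathrm{rep}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\TAQ}{\mathrm{TAQ}}
\newcommand{\taq}{\mathrm{taq}}
\newcommand{\CAlg}{\mathrm{CAlg}}
\newcommand{\CMon}{\mathrm{CMon}}
\newcommand{\PreLog}{\mathrm{PreLog}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Sym}{\mathrm{Sym}}
\DeclareMathOperator*{\colim}{colim}
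\DeclareMathOperator{\cofib}{cofib}

\title[Log \'etale descent by extension of scalars]{Log \'etale descent by extension of scalars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Lundemo's theorem comparing three notions of formal \'etaleness for pre-logarithmic ring spectra: base-change for logarithmic THH, triviality of relative logarithmic THH, and vanishing of logarithmic TAQ. These say that the first term, the second term and the colimit of a single sequence of modules vanish. Each term of the sequence comes from the previous one by extension of scalars, and in the connective case this leaves the lowest homotopy group unchanged.
\end{abstract}

\maketitle

\section{Introduction}

A tamely ramified extension of discrete valuation rings behaves like an \'etale one when the uniformizers are remembered as part of a logarithmic structure. The same happens for ring spectra. For an odd prime $p$, the inclusion $\ell_p \to \mathrm{ku}_p$ of the Adams summand is not \'etale. With logarithmic structures generated by the periodicity classes, however, its topological Andr\'e--Quillen homology vanishes \cite{Sag14} and its topological Hochschild homology satisfies base-change \cite{RSS18}. Lundemo \cite{Lun21} proved that these two properties are equivalent for every map of connective pre-logarithmic ring spectra. The purpose of this paper is to give an elementary proof of his theorem.

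\subsection{The \'etale descent formula for THH}
Weibel--Geller \cite{WG91} showed that Hochschild homology satisfies base-change along \'etale maps of commutative rings. McCarthy--Minasian \cite{MM03} and Mathew \cite{Mat17} proved versions for $\bE_\infty$-rings, and Rognes \cite[Lemma 9.4.4]{Rog08} showed that triviality of relative THH forces TAQ to vanish. The logarithmic forms of these conditions are as follows; the terms involved are recalled in Section~\ref{sec:logthh}.

\begin{definition}\label{def:etale}
A map $(R,P) \to (A,M)$ of pre-logarithmic ring spectra
\begin{enumerate}
\item satisfies \emph{log \'etale descent} if $\varphi\colon A \wedge_R \THH(R,P) \to \THH(A,M)$ is an equivalence;
\item is \emph{formally log THH-\'etale} if the unit $A \to \THH^{(R,P)}(A,M)$ is an equivalence;
\item is \emph{formally log TAQ-\'etale} if $\TAQ^{(R,P)}(A,M) \simeq 0$.
\end{enumerate}
We call $(A,M)$ \emph{connective} if $A$ and the graded monoid ring $\SJ[M]$ are connective.
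\end{definition}

\begin{theorem}[{\cite[Theorem 1.7]{Lun21}}]\label{thm:main}
For every map $(R,P) \to (A,M)$ of pre-logarithmic ring spectra, the conditions of Definition~\ref{def:etale} satisfy
\[ (1) \implies (2) \implies (3). \]
If $(R,P)$ and $(A,M)$ are connective, then the three conditions are equivalent.
\end{theorem}

\subsection{The method}
We construct a sequence of $A$-modules
\[ Q_0 \to Q_1 \to Q_2 \to \cdots, \qquad Q_{k+1} \simeq A \wedge_{D_k} Q_k, \]
where $D_k$ is an augmented $A$-algebra acting on $Q_k$. Conditions (1), (2) and (3) say that $Q_0$, $Q_1$ and $\colim Q_k$ vanish, respectively. The forward implications hold because extension of scalars preserves the zero module. In the connective case $\pi_0 D_k \cong \pi_0 A$, so the lowest homotopy group of $Q_0$ survives to the colimit, and this is the converse. The logarithmic structures enter through a single statement, Proposition~\ref{prop:colimits}: repletion commutes with colimits of retractions, even when the base varies.

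\subsection{Relation to earlier work}
The proof in \cite{Lun21} controls repletion by three applications of the Bousfield--Friedlander theorem. It computes $\pi_0$ of log THH from the analysis of the replete bar construction in \cite{RSS18}. It then obtains the converse from Kuhn's tower \cite{Kuh06}, using both the identification of its layers with extended powers of TAQ and its convergence. Binda--Lundemo--Park--{\O}stv{\ae}r \cite{BLPO23} prove the analogous base-change theorem for Hochschild homology of animated pre-log rings, with Quillen's spectral sequence in place of the tower. We need none of these tools. Proposition~\ref{prop:colimits} takes over the role of the first two, and the formula for the lowest homotopy group of a smash product takes over the role of the tower.

Several ingredients are known, and we include their short proofs. The splitting in Lemma~\ref{lem:split} goes back to Rognes \cite[Lemma 3.11]{Rog09}; see also \cite[Section 3]{RSS18} and \cite[Lemma 2.12]{Lun21}. The first two parts of Proposition~\ref{prop:structure} are due to Lundemo \cite[Proposition 5.8 and Lemma 5.4]{Lun21}, as is the idea of describing both invariants through the replete diagonal. He also studies repletion over a varying base in \cite{Lun23}, in order to construct a logarithmic tangent bundle. Lemma~\ref{lem:stab} is the stabilization formula for TAQ \cite{BM02, BM05, Kuh06, RS20}. Our last step is in the spirit of the Hurewicz theorems for TAQ in \cite[Section 8]{Bas99} and \cite[Section 7.4.3]{Lur17}, although we do not invoke them. What we contribute is the reduction of the whole theorem to Proposition~\ref{prop:colimits} and the sequence $Q_\bullet$.

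\subsection{Outline}
Section~\ref{sec:repletion} treats repletion, and Section~\ref{sec:logthh} applies it to log THH and log TAQ. Theorem~\ref{thm:main} is proved in Section~\ref{sec:descent}. Section~\ref{sec:derivations} is not needed for the proof; it checks that the theorem also applies to log TAQ as defined by derivations in \cite{Sag14}.

\section{Graded $\bE_\infty$-spaces and repletion}\label{sec:repletion}

\subsection{Conventions}
We work with $\infty$-categories. The constructions of \cite{Lun21} are made in model categories, under cofibrancy hypotheses which ensure that they are derived. The definitions below are those definitions, read in the underlying $\infty$-categories.

Let $\CAlg$ denote the category of $\bE_\infty$-rings; its pushouts are relative smash products. We write $E[k]$ for the $k$-fold shift of a module $E$, and call $E$ \emph{$n$-connective} if $\pi_i E = 0$ for $i<n$. If $D$ is a connective $\bE_\infty$-ring, $E$ a connective $D$-module and $Q$ an $n$-connective $D$-module, then by \cite[Corollary 7.2.1.23]{Lur17}
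\begin{equation}\label{eq:tor}
E \wedge_D Q \text{ is $n$-connective, and } \pi_n(E \wedge_D Q) \cong \pi_0 E \otimes_{\pi_0 D} \pi_n Q.
\end{equation}

Let $\CMon$ denote the category of $\bE_\infty$-spaces. In $\CMon$, finite coproducts agree with finite products. The grouplike objects form a full subcategory equivalent to that of connective spectra. Its inclusion has a left adjoint, the group completion $(-)^{\gp}$, and a right adjoint, the units; see e.g.\ \cite{GGN15}. In particular, the inclusion preserves limits and colimits, and $(-)^{\gp}\colon \CMon \to \CMon$ preserves colimits.

\subsection{Graded $\bE_\infty$-spaces}
Commutative $\cJ$-space monoids model the category $\CMon_{/QS^0}$ of \emph{graded $\bE_\infty$-spaces} \cite{SS12}. We write $\boxtimes$ for its coproduct. Colimits and group completions are formed on underlying $\bE_\infty$-spaces; for the latter see \cite[Section 5]{Sag16}. There is an adjunction
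\[ \SJ[-] \colon \CMon_{/QS^0} \rightleftarrows \CAlg \colon \Omega^{\cJ}, \]
and $\SJ[W] \simeq \Sigma^\infty_+ W$ if $W$ has the trivial grading $W \to * \to QS^0$; see \cite{SS12} and \cite[Section 5]{RSS15}.

\subsection{Repletion}
A \emph{retraction} in a category $\mathcal{C}$ is a diagram $X \to Y \to X$ whose composite is the identity. We call $X$ its \emph{base}. Formally, retractions form the full subcategory of $\mathrm{Fun}(\Delta^2,\mathcal{C})$ on the diagrams with invertible composite. Thus a map of retractions may change the base, and colimits of retractions are formed termwise. The retractions with fixed base $X$ form the pointed category $\mathcal{C}_{X//X}$.

The \emph{repletion} of a retraction $M \to N \to M$ of graded $\bE_\infty$-spaces is
\[ N^{\rep} = M \times_{M^{\gp}} N^{\gp}, \]
with its natural maps $N \to N^{\rep} \to M$. This agrees with the repletion defined through the group completion model structure, by \cite[Lemma 3.17]{RSS15}. We let $W(N)$ be the cofiber of $M^{\gp} \to N^{\gp}$ in $\CMon$, and give it the trivial grading and the trivial map to $M$.

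\begin{lemma}\label{lem:split}
There are equivalences $N^{\rep} \simeq M \times W(N) \simeq M \boxtimes W(N)$ under and over $M$, natural in the retraction $M \to N \to M$.
\end{lemma}

\begin{proof}
The cofiber sequence of connective spectra $M^{\gp} \to N^{\gp} \to W(N)$ is split by $N^{\gp} \to M^{\gp}$. Hence the natural map $N^{\gp} \to M^{\gp} \times W(N)$ is an equivalence under and over $M^{\gp}$. Pulling back along $M \to M^{\gp}$ gives the first equivalence. The second is the canonical one between product and coproduct in $\CMon$. Both respect gradings, since these are all induced from $M$.
\end{proof}

\section{Logarithmic THH and logarithmic TAQ}\label{sec:logthh}

\subsection{Pre-logarithmic ring spectra}
A \emph{pre-logarithmic ring spectrum} $(A,M)$ consists of an $\bE_\infty$-ring $A$, a graded $\bE_\infty$-space $M$ and a map $\SJ[M] \to A$ in $\CAlg$. Since $\SJ[-]$ preserves colimits, the resulting category $\PreLog$ has colimits which are formed separately in the two variables. Its initial object is $(\bS,*)$.

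For a retraction $X \to Y \to X$ in $\PreLog$, with $X = (A,M)$ and $Y = (B,N)$, we set
\[ \Phi_X(Y) = B \wedge_{\SJ[N]} \SJ[N^{\rep}]. \]
This is a functor of the retraction. We have $\Phi_X(X) \simeq A$, so the maps $X \to Y \to X$ make $\Phi_X(Y)$ an augmented $A$-algebra, that is, an object of $\CAlg_{A//A}$.

\begin{proposition}\label{prop:colimits}
The functor $\Phi$ from retractions in $\PreLog$ to $\CAlg$ preserves colimits. If $X$ and $Y$ are connective, then so is $\Phi_X(Y)$.
\end{proposition}

\begin{proof}
The $\bE_\infty$-spaces $M$, $M^{\gp}$ and $N^{\gp}$ are colimit-preserving functors of the retraction. As colimits commute with each other, the same holds for $W(N)$ and for $M \boxtimes W(N) \simeq N^{\rep}$. Colimits are detected after forgetting the grading, so it also holds for $N^{\rep}$ as a graded $\bE_\infty$-space. Therefore $\Phi$ is a pushout of the three colimit-preserving functors $B$, $\SJ[N]$ and $\SJ[N^{\rep}]$, which proves the first claim. The second follows from \eqref{eq:tor} and the equivalence $\SJ[N^{\rep}] \simeq \SJ[M] \wedge \Sigma^\infty_+ W(N)$ given by Lemma~\ref{lem:split}.
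\end{proof}

\subsection{The two invariants}
From now on we fix a map $Z = (R,P) \to X = (A,M)$ in $\PreLog$. For a pointed space $K$, let $K \otimes_Z X$ be the tensor of $X$ with the underlying space of $K$ in $\PreLog_{Z/}$. The maps $* \to K \to *$ make it a retraction with base $X$. In particular,
\[ S^0 \otimes_Z X = (A \wedge_R A,\, M \boxtimes_P M), \qquad S^1 \otimes_Z X = (\THH^R(A),\, B^{\mathrm{cy}}_P(M)), \]
where $B^{\mathrm{cy}}_P(M)$ is the relative cyclic bar construction. Let $\taq^A \colon \CAlg_{A//A} \to \Mod_A$ be Basterra's indecomposables functor \cite{Bas99}. It is left adjoint to the trivial square-zero extension $E \mapsto A \vee E$.

\begin{definition}[{\cite[Definitions 5.1 and 6.12]{Lun21}}]\label{def:invariants}
Put $C^Z(X) = \Phi_X(S^0 \otimes_Z X)$. The \emph{logarithmic THH} and the \emph{logarithmic TAQ} of $X$ relative to $Z$ are
\[ \THH^Z(X) = \Phi_X(S^1 \otimes_Z X), \qquad \TAQ^Z(X) = \taq^A(C^Z(X)). \]
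We omit $Z$ from the notation when it is the initial object.
\end{definition}

The map $\varphi$ of Definition~\ref{def:etale} is the $A$-linear extension of $\THH(Z) \to \THH(X)$. We write $\Sigma_A D = A \wedge_D A$ for the suspension of $D$ in the pointed category $\CAlg_{A//A}$.

\begin{proposition}\label{prop:structure}
\leavevmode
\begin{enumerate}
\item There is an equivalence $\THH^Z(X) \simeq \Sigma_A C^Z(X)$ in $\CAlg_{A//A}$.
\item There is a cofiber sequence $A \wedge_R \THH(Z) \xrightarrow{\varphi} \THH(X) \to \THH^Z(X)$ in $\CAlg_{A//A}$.
\item If $Z$ and $X$ are connective, then so is $C^Z(X)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:colimits}, the functor $K \mapsto \Phi_X(K \otimes_Z X)$ from pointed spaces to $\CAlg_{A//A}$ preserves pushouts. It sends $*$ to $A$, and $S^1$ is the suspension of $S^0$. This gives (1).

For (2), note that $K \otimes_Z X$ is the pushout of $Z \leftarrow K \otimes Z \to K \otimes X$, naturally in $K$. Hence the left-hand square below is a pushout of retractions, whose left column has base $Z$ and whose right column has base $X$:
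\[
\begin{tikzcd}[row sep=small]
S^1 \otimes Z \ar{r} \ar{d} & S^1 \otimes X \ar{d} & & \THH(Z) \ar{r} \ar{d} & \THH(X) \ar{d} \\
Z \ar{r} & S^1 \otimes_Z X & & R \ar{r} & \THH^Z(X).
\end{tikzcd}
\]
Its image under $\Phi$ is the right-hand square, which is therefore a pushout. Extending scalars along $R \to A$ in the left column gives (2).

For (3), both $A \wedge_R A$ and $\SJ[M \boxtimes_P M] \simeq \SJ[M] \wedge_{\SJ[P]} \SJ[M]$ are connective by \eqref{eq:tor}. Thus $S^0 \otimes_Z X$ is connective, and Proposition~\ref{prop:colimits} applies.
\end{proof}

\section{The log \'etale descent formula}\label{sec:descent}

\subsection{Augmentation ideals}
For $D \in \CAlg_{A//A}$, let $I(D)$ be the fiber of the augmentation $D \to A$. It is a $D$-module, and as an $A$-module it is also the cofiber of the unit $A \to D$. Applying $I$ to the pushout square
\begin{equation}\label{eq:susp}
\begin{tikzcd}[row sep=small]
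D \ar{r} \ar{d} & A \ar{d} \\
A \ar{r} & \Sigma_A D
\end{tikzcd}
\end{equation}
yields a natural map $\sigma \colon I(D) \to I(\Sigma_A D)[-1]$, since $I(A) \simeq 0$. Equivalently, $\sigma$ is the map between the fibers of the two rows of \eqref{eq:susp}. The bottom row is obtained from the top row by applying $A \wedge_D -$. Consequently,
\begin{equation}\label{eq:sigma}
I(\Sigma_A D)[-1] \simeq A \wedge_D I(D), \quad \text{and $\sigma$ is the canonical map } I(D) \to A \wedge_D I(D).
\end{equation}

The following standard formula involves no connectivity hypothesis.

\begin{lemma}\label{lem:stab}
For every $D \in \CAlg_{A//A}$, the colimit of
\[ I(D) \xrightarrow{\sigma} I(\Sigma_A D)[-1] \xrightarrow{\sigma} I(\Sigma_A^2 D)[-2] \xrightarrow{\sigma} \cdots \]
is naturally equivalent to $\taq^A(D)$.
\end{lemma}

\begin{proof}
The unit $D \to A \vee \taq^A(D)$ induces a natural map $I(D) \to \taq^A(D)$. As $\taq^A$ commutes with suspension, we obtain a natural map from the colimit to $\taq^A(D)$. Its source and target preserve geometric realizations, and every augmented algebra is the realization of a simplicial object of free ones. So we may assume that $D = \Sym_A(E)$ is free on an $A$-module $E$. Then $\taq^A(D) \simeq E$ and $\Sigma_A^k D \simeq \Sym_A(E[k])$, and the colimit is
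\[ \bigvee_{j \ge 1} \Bigl( \colim_k \, (E[k])^{\wedge_A j}[-k] \Bigr)_{h\Sigma_j}. \]
The transition maps in the $j$th inner colimit are induced by the diagonal $S^1 \to S^j$. For $j \ge 2$ this is non-equivariantly null, so the inner colimit vanishes, and so do its homotopy orbits. The summand $j=1$ is $E$, and it maps to $\taq^A(D)$ by the identity.
\end{proof}

\subsection{The sequence of modules}
Define augmented $A$-algebras $D_k$ and $D_k$-modules $Q_k$ by
\begin{align*}
D_0 &= A \wedge_R \THH(Z), & Q_0 &= \cofib\bigl(\varphi \colon D_0 \to \THH(X)\bigr), \\
D_k &= \Sigma_A^{k-1} \THH^Z(X), & Q_k &= I(D_k)[1-k] \qquad (k \ge 1).
\end{align*}
Proposition~\ref{prop:structure}(2) shows that $A \wedge_{D_0} Q_0$ is the cofiber of the unit $A \to \THH^Z(X)$, which is $Q_1$. Together with \eqref{eq:sigma}, this gives equivalences and maps
\begin{equation}\label{eq:sequence}
Q_k \longrightarrow A \wedge_{D_k} Q_k \simeq Q_{k+1} \qquad \text{for all } k \ge 0.
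\end{equation}
For $k \ge 1$ these maps are shifts of $\sigma$. Lemma~\ref{lem:stab} and Proposition~\ref{prop:structure}(1) therefore give
\begin{equation}\label{eq:colimit}
\colim_k Q_k \simeq \taq^A(\THH^Z(X)) \simeq \taq^A(\Sigma_A C^Z(X)) \simeq \TAQ^Z(X)[1].
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Conditions (1), (2) and (3) of Definition~\ref{def:etale} are the vanishing of $Q_0$, of $Q_1$ and, by \eqref{eq:colimit}, of $\colim Q_k$. By \eqref{eq:sequence}, if one $Q_k$ vanishes then so do all later ones. This proves $(1) \Rightarrow (2) \Rightarrow (3)$.

Now let $Z$ and $X$ be connective. If $D$ is a connective augmented $A$-algebra, then $\pi_0 D \to \pi_0 A$ is surjective. So \eqref{eq:tor} shows that $\Sigma_A D$ is connective, with
\[ \pi_0 \Sigma_A D \cong \pi_0 A \otimes_{\pi_0 D} \pi_0 A \cong \pi_0 A. \]
The initial object of $\PreLog$ is connective. By parts (1) and (3) of Proposition~\ref{prop:structure}, each of
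\[ \THH(X) \simeq \Sigma_A C(X), \qquad D_0 \simeq \Sigma_A (A \wedge_R C(Z)), \qquad D_k \simeq \Sigma_A^k C^Z(X) \quad (k \ge 1) \]
is thus the suspension of a connective augmented $A$-algebra. Hence $Q_0$ is connective, and every $D_k \to A$ is a map of connective rings which is an isomorphism on $\pi_0$.

Suppose that (1) fails, and let $n$ be minimal with $\pi_n Q_0 \neq 0$. By \eqref{eq:tor}, \eqref{eq:sequence} and induction on $k$, every $Q_k$ is $n$-connective and
\[ \pi_n Q_k \longrightarrow \pi_n Q_{k+1} \cong \pi_0 A \otimes_{\pi_0 D_k} \pi_n Q_k \]
is an isomorphism. Hence $\pi_n \colim Q_k \cong \pi_n Q_0 \neq 0$, and (3) fails.
\end{proof}

\begin{remark}
The proof also locates the first obstruction to descent. For a map of connective pre-logarithmic ring spectra, the cofiber of $\varphi$, the cofiber of $A \to \THH^Z(X)$ and the module $\TAQ^Z(X)[1]$ are either all zero or have the same lowest non-zero homotopy group, in the same degree.
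\end{remark}

\section{Logarithmic derivations}\label{sec:derivations}

Sagave \cite{Sag14}, following Rognes \cite{Rog09}, constructs log TAQ as a module corepresenting logarithmic derivations. Lundemo \cite[Theorem 6.13]{Lun21} shows that it agrees with Definition~\ref{def:invariants}. We recover this from Lemma~\ref{lem:split}, so that Theorem~\ref{thm:main} is proved here for either definition.

Let $E$ be an $A$-module and put $D = A \vee E$. Let $V$ be the fiber of $\Omega^{\cJ}(D) \to \Omega^{\cJ}(A)$ over the unit, and let $U$ be the units of $V$. Thus $U$ is trivially graded, and it is the fiber of the map of graded units $\mathrm{GL}_1^{\cJ}(D) \to \mathrm{GL}_1^{\cJ}(A)$. The \emph{square-zero extension} $X \vee E = (D, M \boxtimes U)$ is a retraction with base $X$, and the space of \emph{logarithmic derivations} is $\Map_{Z//X}(X, X \vee E)$. Here the subscript indicates maps under $Z$ and over $X$.

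\begin{proposition}
There is an equivalence $\Map_{\Mod_A}(\TAQ^Z(X), E) \simeq \Map_{Z//X}(X, X \vee E)$, natural in $E$.
\end{proposition}

\begin{proof}
Write $Y = (B,N)$ for $S^0 \otimes_Z X$. By adjunction, the two spaces in question are $\Map_{A//A}(\Phi_X(Y), D)$ and $\Map_{X//X}(Y, X \vee E)$. Put $h(-) = \Map_{\SJ[M]//A}(\SJ[-], D)$. The structure map of $X \vee E$ gives a commutative square
\[
\begin{tikzcd}[row sep=small]
\Map_{M//M}(N^{\rep}, M \boxtimes U) \ar{r} \ar{d} & h(N^{\rep}) \ar{d} \\
\Map_{M//M}(N, M \boxtimes U) \ar{r} & h(N).
\end{tikzcd}
\]
Our two spaces are the pullbacks of the right-hand map and of the bottom map, respectively, along $\Map_{A//A}(B,D) \to h(N)$. It suffices to show that the left-hand map and the top map are equivalences.

Since $M \boxtimes U \simeq M \times U$ and $U$ is grouplike, we have
\[ \Map_{M//M}(N', M \boxtimes U) \simeq \Map_{\CMon}(W(N'), U) \]
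for every retraction $N'$ with base $M$. By the proof of Lemma~\ref{lem:split}, $N \to N^{\rep}$ is an equivalence after group completion, so the left-hand map is an equivalence. Under $N^{\rep} \simeq M \boxtimes W(N)$ and the $(\SJ, \Omega^{\cJ})$-adjunction, the top map becomes $\Map_{\CMon}(W(N), U) \to \Map_{\CMon}(W(N), V)$. This is an equivalence because $W(N)$ is grouplike.
\end{proof}

\end{document}
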